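# Exact exponential spectrum of a chaotic response to periodic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a chaotic response has an exactly exponential spectrum in a class of forced models containing the Lorenz system, the Duffing and van der Pol oscillators, and the Saltzman–Maasch model of glaciation cycles. The power above frequency $f$ is $\exp[-T_ef+o(f)]$ with $0<T_e<\infty$. Here $T_e/4\pi$ is the smallest distance from the real time axis to a singularity of a trajectory on the attractor. It is also proved that $T_e$ is not, in general, the forcing period $T$. In the modulated Lorenz system $T_e$ stays bounded under slow forcing, while under fast forcing $T_e\sim4T\ln(1/T)$, with explicit corrections up to $o(T)$. Consequences for the reading of paleoclimate spectra are discussed.

## I. Introduction

Computed and measured spectra of chaotic signals often decay as $e^{-T_ef}$ [1–3]. Frisch and Morf [1] attributed this to singularities of the solution in complex time. Bershadskii [4] found such spectra in temperature and $CO_2$ reconstructions. He argued that $T_e$ equals the period of the forcing, and so identified the 11 yr solar cycle and the 41 kyr obliquity cycle in the data. He also noted that the exponential decay itself lacked a mathematical explanation.

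The rigorous results that I know of give one half of the law. Analyticity in a strip bounds the spectrum from *above*, as shown for the Navier–Stokes equations in [5]. A strip for the Lorenz attractor is given in [6]. The decay rate can also be expressed through singularities of the autocorrelation function [7,8], but this does not show that it has any. Singular solutions of the Lorenz and Duffing equations have been constructed as series [9–11] and located numerically on real orbits. A *lower* bound on the spectrum needs more: real orbits must have singularities, these must survive statistical averaging, and they must not cancel over long ranges of frequency.

All three facts are proved here, for arbitrary bounded stationary statistics and with no hyperbolicity or mixing assumption. The dependence of $T_e$ on the forcing period is then determined in both limits. The method combines a bound of Keller–Osserman type [12], rescaling in the manner of Zalcman [13], and an exponential Tauberian argument of the kind in [14]. These steps are given in full.

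## II. Spectrum of the response to *periodic* forcing

Consider a real variable $x$ coupled to a vector $u$ of linear modes, which may be absent:

$$x^{(m)}+a\dot x+gx^p=\sum_{j=0}^{p-1}\big[c_j(\theta)+\ell_j\cdot u\big]x^j,\tag{1}$$

$$\dot u=Bu+q_0(\theta)+\sum_{k=1}^{d}q_kx^k,\qquad \dot\theta=\Omega=2\pi/T.\tag{2}$$

Here $m=1$ or $2$, with $a=0$ if $m=1$, and $p\ge2$, $g\ne0$. The forcings $c_j$ and $q_0$ are real trigonometric polynomials, and the other coefficients are real constants. We require $1\le d\le p$ and $\ell_j=0$ for $j>p-d$. Put $\alpha=m/(p-1)$.

Two cases are of special interest. We speak of *linear feedback* if $d=1$, $\ell_j=0$ for $j\ge1$, and $B$ has no nonzero purely imaginary eigenvalue. This covers the forced Duffing oscillator and the glacial models of Sec. IV. The other case is the *Lorenz system*

$$\dot X=\sigma(Y-X),\quad \dot Y=r(\theta)X-Y-XZ,\quad \dot Z=XY-bZ,$$

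with $\sigma,b>0$. In the variables $x=X/\sqrt2$ and $u=\sigma Z-x^2$ it reads

$$\ddot x+a\dot x=\big[\sigma(r-1)-u-x^2\big]x,\qquad \dot u=-bu+(2\sigma-b)x^2,\tag{3}$$

where $a=\sigma+1$.

A *stationary state* is an invariant probability measure with compact support $K$ in the phase space, which includes $\theta$. Averages over it are written $\langle\cdot\rangle$. Let $h$ be a nonconstant real polynomial in $x$. Its spectral measure $S$ and the power above frequency $f$ are defined by

$$\langle h(0)h(t)\rangle=\int e^{i\omega t}\,dS(\omega),\qquad \Sigma(f)=S(|\omega|\ge2\pi f).$$

For an initial state $\xi$, let $R(\xi)\in(0,\infty]$ be the radius of convergence of the Taylor series of $x(t)$ at $t=0$. Since (2) is linear in $u$, the function $u(t)$ is holomorphic in the same disc. Put $y_*=\inf_KR$. By invariance of $K$, this is the half-width of the largest strip in which all its trajectories are holomorphic.

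**Theorem 1.**

(i) *$R$ is continuous jointly in the initial state, the coefficients and $\Omega$, including at $\Omega=0$. In particular $y_*=\min_KR>0$.*

(ii) *If $y_*<\infty$, the following limit exists:*

$$T_e:=\lim_{f\to\infty}\frac{-\ln\Sigma(f)}{f}=4\pi y_*.\tag{4}$$

*If $y_*=\infty$, then $S$ has bounded support and $T_e=\infty$.*

(iii) *Suppose a solution is bounded on the real axis and has $R=\infty$. For the Lorenz system it is a fixed point. For linear feedback, $x(t)$ is a trigonometric polynomial.*

Thus in both special cases every chaotic response obeys (4) with $0<T_e<\infty$. The power in each band $[f,(1+\kappa)f]$, $\kappa>0$, then obeys the same law. The Lorenz variables $Y$ and $Z$ are rational linear filters of $X$ and $X^2$, so they have the same $T_e$. For the classical Lorenz attractor we obtain $0.46<T_e<\infty$, where the left inequality is the estimate $y_*>0.037$ of [6].

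The proof rests on three lemmas.

**Lemma 1.** *If $x$ is holomorphic for $|t|<\rho$, then*

$$|x(t)|\le Ce^{\lambda|t|}\big[1+(\rho-|t|)^{-\alpha}\big].\tag{5}$$

*The constants $C,\lambda$ do not depend on $\rho$. They are uniform for bounded initial states, coefficients and $\Omega$, with $g$ bounded away from zero.*

*Proof.* Decreasing $\rho$ slightly, we may assume that $x$ is holomorphic on the closed disc. Choose $\Lambda\ge\|B\|+1$ such that $|c_j|+|q_0|\le Ce^{\Lambda|t|}$. Variation of constants along a ray gives

$$|u(t)|\le Ce^{\Lambda|t|}+C_1\int_0^{|t|}e^{\Lambda(|t|-s)}\,|x(st/|t|)|^d\,ds,\tag{6}$$

where $C_1=\sum_{k\ge1}|q_k|$. Fix $\lambda\ge2\Lambda$ so large that $2C_1\sum_j|\ell_j|/\lambda\le|g|/2$.

Let $W(s)=e^{\lambda s}[1+(\rho-s)^{-\alpha}]$. The ratio $|x(t)|/W(|t|)$ attains its maximum at an interior point $t_1$, and we may assume that this maximum is at least 1. Put $s_1=|t_1|$ and $M=|x(t_1)|$. Then $e^{\Lambda s_1}\le M^{1/2}$, and $|x(t)|\le Me^{-\lambda(s_1-|t|)}$ on the segment $[0,t_1]$. Hence, at $t_1$,

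$$|c_j|\le CM^{1/2},\qquad |u|\le CM^{1/2}+2C_1M^d/\lambda .$$

On the disc of radius $\eta=\min\{1,(\rho-s_1)/2\}$ about $t_1$ we have $|x|\le e^\lambda2^\alpha M$. By Cauchy's inequality, the derivative terms in (1) are at most $CM\eta^{-m}$. Since $\ell_j=0$ for $j+d>p$, Eq. (1) at $t_1$ gives

$$|g|M^p\le\tfrac12|g|M^p+CM^{p-1/2}+CM\eta^{-m}.$$

So $M\le C\eta^{-\alpha}\le CW(s_1)$. ∎

*Proof of (i).* Lower semicontinuity of $R$ follows from continuous dependence of solutions on data and parameters. Conversely, let the data and parameters converge along a sequence with $R\ge\rho$. By (5) and (6), the solutions are locally uniformly bounded in $|t|<\rho$. By Montel's theorem, a subsequence converges there to a solution of the limiting problem. The limit therefore has $R\ge\rho$. ∎

**Lemma 2.** *Let $R<\infty$, and let $t_0$ be a singular point of $x$ with $|t_0|=R$. Every sequence $\varepsilon\downarrow0$ has a subsequence along which*

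$$\varepsilon^\alpha x\big(t_0(1-\varepsilon\tau)\big)\to c\,\tau^{-\alpha},\qquad c\neq0,\tag{7}$$

*locally uniformly in $\operatorname{Re}\tau>0$.*

*Proof.* Put $\tilde x_\varepsilon=\varepsilon^\alpha x$ and $\tilde u_\varepsilon=\varepsilon^{d\alpha}u$, evaluated at $t_0(1-\varepsilon\tau)$. By (5), a subsequence of $\tilde x_\varepsilon$ converges to a holomorphic function $\tilde x$ with $|\tilde x|\le C(\operatorname{Re}\tau)^{-\alpha}$. By (5) and (6), $u=o\big((R-|t|)^{-d\alpha}\big)$, so $\tilde u_\varepsilon\to0$.

Since $p\alpha=\alpha+m$, the rescaled equations converge, locally uniformly in $\tau\in\mathbb C$ and in the unknowns, to

$$(-t_0)^{-m}\tilde x^{(m)}+g\tilde x^p=(\ell_{p-d}\cdot\tilde u)\,\tilde x^{p-d},\qquad \tilde u'=0.$$

Thus $\tilde x^{(m)}=\tilde g\tilde x^p$ with $\tilde g\ne0$. If $m=2$, the constant $\tilde x'^2-2\tilde g\tilde x^{p+1}/(p+1)$ vanishes, because $\tilde x,\tilde x'\to0$ as $\tau\to+\infty$.

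For either $m$, uniqueness of solutions shows that $\tilde x$ vanishes identically or has no zeros. In the second case $\tilde x^{-1/\alpha}$ has a nonzero constant derivative. Hence $\tilde x=c(\tau-\tau_0)^{-\alpha}$ with $c\neq0$ and $\operatorname{Re}\tau_0\le0$.

If $\tilde x\equiv0$ or $\tau_0\ne0$, the limit solution $(\tilde x,0)$ is holomorphic near the segment $[0,1]$. By continuous dependence on the data at $\tau=1$, so is $(\tilde x_\varepsilon,\tilde u_\varepsilon)$ for small $\varepsilon$ in the subsequence. This would continue $x$ through $t_0$, a contradiction. ∎

Write $h(t)=\sum_n h_n(\xi)t^n$ and $\gamma=\alpha\deg h$. The next lemma excludes long gaps in this series.

**Lemma 3.** *Let $R=R(\xi)<\infty$ and $0<\kappa<1/2$. There is $c(\xi,\kappa)>0$ such that, for all large $N$,*

$$\sum_{N\le n\le(1+\kappa)N}|h_n|R^n\ge c(\xi,\kappa)N^\gamma .$$

*Proof.* Take a smooth function $\chi\ge0$, not identically zero, supported in $(1,1+\kappa)$. Write $\chi(v)e^v=\int \psi(s)e^{-isv}ds$, where $\psi$ is a Schwartz function. Termwise integration gives

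$$J_N:=\sum_n\chi(n/N)h_nt_0^n=\int_{\mathbb R}\psi(s)\,h\big(t_0e^{-(1+is)/N}\big)\,ds.$$

By (5), the factor $h$ is $O(N^\gamma)$ uniformly in $s$. By Lemma 2 and dominated convergence, every sequence $N\to\infty$ has a subsequence along which

$$N^{-\gamma}J_N\to c'\!\int\frac{\psi(s)\,ds}{(1+is)^{\gamma}}=\frac{c'}{\Gamma(\gamma)}\int\chi(v)v^{\gamma-1}dv\ne0.$$

Hence $\liminf N^{-\gamma}|J_N|>0$. ∎

*Proof of (ii).* Stationarity gives

$$\langle h_n^2\rangle=\frac1{n!^2}\int\omega^{2n}dS.\tag{8}$$

For $y<y_*$, Lemma 1 and Cauchy's inequality give $|h_n|\le Cy^{-n}$ on $K$. Applying Minkowski's inequality in $L^2(S)$ to the series of $e^{y'|\omega|}$, we get

$$\int e^{2y'|\omega|}dS<\infty\qquad\text{for all }y'<y_*.\tag{9}$$

This is the upper bound on $\Sigma$ in (4). If $y_*=\infty$, letting $\rho\to\infty$ in (5) gives $|h|\le Ce^{\lambda'|t|}$. Then $|h_n|\le C(e\lambda'/n)^n$, and (8) confines $S$ to $|\omega|\le\lambda'$.

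For the lower bound, fix $0<\kappa<1/2$. The function $I(v)=v-1-\ln v$ satisfies $I(v)\ge c_\kappa(1+v)$ for $|v-1|\ge\kappa$, with some $c_\kappa>0$. Choose $0<y'<y_*<y$ with $1-y'/y\le c_\kappa$.

By (i), the set $\{R<y\}$ is open and meets $K$, so it has positive measure. At each of its points, Lemma 3 gives

$$\frac1N\sum_{N\le n\le(1+\kappa)N}h_n^2y^{2n}\to\infty,$$

because $(y/R)^N$ grows exponentially. By Fatou's lemma, the average of this expression also tends to infinity. So for *every* large $N$ there is an $n\in[N,(1+\kappa)N]$ with $\langle h_n^2\rangle y^{2n}\ge1$.

Put $v=y|\omega|/n$. From (8) and $n!\ge(n/e)^n$,

$$1\le\int e^{2nv-2nI(v)}\,dS(\omega).$$

Where $|v-1|\ge\kappa$, the integrand is at most $e^{2y'|\omega|-2nc_\kappa}$. By (9), this region contributes less than $1/2$ for large $N$. Elsewhere the integrand is at most $e^{2n(1+\kappa)}$. Therefore

$$S\big(|\omega|\ge(1-\kappa)N/y\big)\ge\tfrac12e^{-2(1+\kappa)^2N}.$$

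Taking $N=\lceil2\pi fy/(1-\kappa)\rceil$ gives

$$\limsup_{f\to\infty}\frac{-\ln\Sigma(f)}f\le4\pi y\,\frac{(1+\kappa)^2}{1-\kappa}.$$

Now let $y\downarrow y_*$ and then $\kappa\downarrow0$. ∎

*Proof of (iii).* By (5) and (6), $x$ and $u$ are entire functions of exponential type. We use the following standard facts [15]. Let $F\not\equiv0$ be entire of exponential type, and real and bounded on the real axis. Its type $\nu(F)$ is the largest frequency in the support of its Fourier transform, and $\nu(F)=0$ only for constants. For two such functions, $\nu(FG)=\nu(F)+\nu(G)$.

For the Lorenz system, (3) has the form $\ddot x+a\dot x=Qx$. The left side contains no frequency above $\nu(x)$. So either $x\equiv0$ or $Q$ is constant. Since $a>0$, a bounded solution is then constant. The bounded solution $u$ of (3) is constant too.

For linear feedback, put $w=x(t+T)-x(t)$ and $U=u(t+T)-u(t)$. Then

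$$w^{(m)}+a\dot w-\ell_0\cdot U=Qw,\qquad \dot U=BU+q_1w,$$

where $Q$ is a polynomial in $x(t)$, $x(t+T)$ and the $c_j$. By the assumption on $B$, every nonzero frequency of $U$ is a frequency of $w$. So again either $w\equiv0$ or $Q$ is constant. In the latter case $w$ is a bounded component of a solution of a constant-coefficient linear system. In both cases it is a trigonometric polynomial.

It follows that $(e^{i\omega T}-1)\hat x(\omega)$ has finite support. Since $\hat x$ has compact support, its support is finite as well. Being bounded, $x$ is a trigonometric polynomial. ∎

## III. Decay rate under *slow* and *fast* forcing

By Theorem 1, $T_e$ depends on the statistics only through the support $K$. It varies continuously with the coefficients, with $\Omega$, and with $K$ in the Hausdorff metric. To compare it with $T$, take the Lorenz system with

$$r=r_0+r_1\cos\theta,\qquad r_1>0,$$

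and keep $\sigma,b,r_0,r_1$ fixed.

**Theorem 2.**

(a) *Suppose $r_0-r_1>1$, and that the three equilibria are hyperbolic for every constant $r\in[r_0-r_1,r_0+r_1]$. There are $c,C,T_0>0$ such that, for $T\ge T_0$, every stationary state containing a trajectory that is not $T$-periodic has*

$$c\le T_e\le C.\tag{10}$$

(b) *Suppose $r_0\ne1$. As $T\to0$, uniformly over all stationary states except $X=Y=Z=0$,*

$$T_e=4T\,\ln\frac{\Omega\ln\Omega}{\sqrt{2\sigma r_1}}+o(T).\tag{11}$$

For $\sigma=10$, $b=8/3$, $r_0=28$, both parts apply when $r_1<62/19$. For any chaotic response, the ratio $T_e/T$ then tends to zero under slow forcing and to infinity under fast forcing. The rule $T_e=T$ of [4] fails in both limits. The derivation in [4] took the half-width of the strip to be $T/2\pi$, and this is the step that does not hold.

We first note that all supports $K$ lie in a ball independent of $\Omega$. Indeed, let $k\sigma=r_1^2+1$ and $V=kX^2+Y^2+(Z-r_0-k\sigma)^2$. Then

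$$\tfrac12\dot V=-k\sigma X^2+(r-r_0)XY-Y^2-bZ(Z-r_0-k\sigma).$$

This is negative outside a fixed ball, and it vanishes where $V$ is largest on $K$.

*Proof of (a).* The lower bound follows from Theorem 1(i) and compactness. Suppose that $T\to\infty$ and $T_e\to\infty$ along a sequence of states.

Every limit point of the supports lies on a bounded orbit of the frozen system $\Omega=0$. By Theorem 1(i) it has $R=\infty$, and by Theorem 1(iii) it is an equilibrium. The frozen equilibria form three disjoint curves parametrized by $\theta$. So each trajectory stays within $o(1)$ of one of these curves for all time.

Let $\Delta(t)$ be the difference between the values of $(X,Y,Z)$ at $t+T$ and at $t$. It is bounded and satisfies $\dot\Delta=[J(\theta(t))+o(1)]\Delta$, where $J$ is the Jacobian on that curve. If $\Delta\not\equiv0$, normalize so that $\sup|\Delta|=1$, and shift time so that $|\Delta(0)|\ge1/2$. A subsequence then converges to a nonzero bounded solution of $\dot\Delta=J(\theta_*)\Delta$, which contradicts hyperbolicity. So, far enough along the sequence, all trajectories are $T$-periodic. ∎

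*Proof of (b).* Put $A=\sigma r_1$ and

$$y_\beta=\frac2\Omega\ln\frac{\beta\,\Omega\ln\Omega}{\sqrt{2A}},\qquad z(s)=\frac{\sqrt{2A}}{\Omega}e^{\Omega s/2},$$

so that $z(y_\beta)=\beta\ln\Omega$. Since $T_e=2T\Omega y_*$, it suffices to show that $y_\beta\le y_*\le y_{\beta'}$ for large $\Omega$, whenever $0<\beta<1<\beta'$.

*Step 1. There is $\delta>0$ such that $\max_K|x|\ge\delta$ for all large $\Omega$.* Otherwise, take a sequence with $\max_K|x|\to0$. Divide $x$ by this maximum, and let the maximum be attained at $t=0$. By (3), $u=O(\max_K x^2)$, and the normalized $x$ has bounded first and second derivatives.

The term $A\cos\theta$ tends weakly to zero. A subsequence therefore converges to a nonzero bounded solution of $\ddot x+a\dot x=\sigma(r_0-1)x$. There is no such solution for $r_0\ne1$.

Since $\dot x$ is bounded and $T\to0$, it also follows that $K$ contains a point with $\theta=\pi$ and $|x|\ge\delta/2$.

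*Step 2. A linear estimate.* The modified Bessel function $\phi(s)=I_0(z(s))\ge1$ is increasing and solves $\phi''=\frac A2e^{\Omega s}\phi$. Also $\phi(0)\to1$ and $\phi'(0)\to0$.

Let $\beta<\beta_1<1$. Suppose that $w$ has bounded initial data and satisfies

$$w''=\big(\tfrac A2e^{\Omega s}+Q\big)w,\qquad |Q|\le C\Omega^{2\beta_1},\qquad 0\le s\le y_\beta .$$

Then $v=w/\phi$ obeys $(\phi^2v')'=Q\phi^2v$, so $|v'|\le C+y_\beta\sup|Q|\sup|v|$. Since $y_\beta^2\Omega^{2\beta_1}\to0$, we obtain, uniformly in $s$,

$$w(s)=[w(0)+o(1)]\,I_0(z(s)).\tag{12}$$

*Step 3. The lower bound on $y_*$.* For a trajectory in $K$, take the largest disc $|t|<\rho\le y_\beta$ in which $x$ is holomorphic and $|x|\le\Omega^{\beta_1}$. There $w=e^{at/2}x$ satisfies

$$\ddot w=(A\cos\theta+Q)w,\qquad Q=\tfrac14a^2+\sigma(r_0-1)-u-x^2=O(\Omega^{2\beta_1}).$$

Now $|\cos\theta(t)|\le\frac12e^{\Omega|t|}+\frac12$. Comparison of the Volterra equations along rays bounds $|w(t)|$ by a positive solution of the equation in Step 2. By (12), $|x|\le CI_0(\beta\ln\Omega)\le C\Omega^\beta$.

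This improves the assumed bound. Since $\dot x$ and $u$ are also bounded, the solution continues to a larger disc unless $\rho=y_\beta$. Hence $y_*\ge y_\beta$.

For the point found in Step 1, we have $\cos\theta(is)=-\cosh\Omega s$. So $w(is)$ itself satisfies the equation of Step 2, and $|x(iy_\beta)|\ge(\delta/4)I_0(\beta\ln\Omega)$. Put $\mathcal M(y)=\max_K|x(iy)|$. The two estimates give

$$\ln\mathcal M(y_\beta)=[\beta+o(1)]\ln\Omega\qquad(0<\beta<1).\tag{13}$$

*Step 4. The upper bound on $y_*$.* Suppose that $y_*>\rho:=y_{\beta'}$ along a sequence $\Omega\to\infty$, with $\beta'>1$. For a trajectory in $K$, maximize $(\rho-|t|)|x(t)|$ over $|t|\le\rho$. At the maximum point, put $M=|x|$ and $\eta=\rho-|t|$.

As in Lemma 1, at this point $|u|\le C+C\rho M^2$ and $|\dot x|+|\ddot x|\le CM\eta^{-2}$. Also $|r|\le C\Omega^2\ln^2\Omega$. Equation (3) then gives

$$M^2\le C\big(\eta^{-2}+\Omega^2\ln^2\Omega+\rho M^2\big).$$

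Since $\rho=O(\ln\Omega/\Omega)$, this yields $\eta M\le C\ln^2\Omega$. Consequently

$$\mathcal M(y_\beta)\le C\Omega\ln^2\Omega\qquad\text{for fixed }\beta\in(1,\beta').\tag{14}$$

On the other hand, invariance of $K$ and the three-lines theorem show that $\ln\mathcal M(y)$ is convex. Thus $\ln\mathcal M(y_\beta)$ is convex in $\ln\beta$. Extrapolate (13) from the values $1/2$ and $\beta_2\in(1/2,1)$, and then let $\beta_2\uparrow1$. This gives

$$\liminf\frac{\ln\mathcal M(y_\beta)}{\ln\Omega}\ge1+\frac{\ln\beta}{2\ln2}>1,$$

which contradicts (14). ∎

## IV. Consequences for glaciation cycles

In the 1991 model of Saltzman and Maasch [16], written out as Eq. (10) of [17], the $CO_2$ concentration obeys a first-order equation with a cubic nonlinearity. It is coupled linearly to ice volume and deep-ocean temperature. This is (1)–(2) with $m=1$, $p=3$ and $x$ the $CO_2$ concentration. The $2\times2$ matrix $B$ has negative trace, so the feedback is linear in the sense of Sec. II. The same holds for the van der Pol glacial model, Eq. (8) of [17], where $B=0$.

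Chaotic responses of the Saltzman–Maasch model to 41 kyr forcing were found numerically in [17]. By Theorem 1, any such response has an exponential $CO_2$ spectrum. This supplies a proof, within the model, of the spectral shape reported in [4]. The proofs of parts (i) and (ii) are unchanged when $\theta$ lies on a torus, so those parts also cover combined obliquity and precession forcing.

The slope, however, does not identify the forcing. Suppose the unforced model has a limit cycle. This cycle cannot be a trigonometric polynomial, because nothing would balance the highest harmonic of $x^3$. It therefore has a finite decay time $T_e^{(0)}$. Now let the forcing amplitude tend to zero, with the support of the response converging to that cycle. By Theorem 1, $T_e\to T_e^{(0)}$ whatever the forcing period. In these models a value $T_e\simeq41$ kyr means that the nearest singularity lies $41/4\pi\simeq3.3$ kyr from the real time axis. Its agreement with the obliquity period is not by itself evidence of obliquity forcing.

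These results concern the power in frequency bands as $f\to\infty$. They do not give the frequency at which the asymptotic law sets in, and no data have been reanalysed. Chaotic or random forcing, and systems outside the class (1)–(2), are not covered.

## References

1. U. Frisch and R. Morf, Phys. Rev. A **23**, 2673 (1981).
2. D. E. Sigeti, Physica D **82**, 136 (1995).
3. J. E. Maggs and G. J. Morales, Phys. Rev. Lett. **107**, 185003 (2011).
4. A. Bershadskii, *Chaotic response of global climate to long-term solar forcing variability*, arXiv preprint (March 2009).
5. H. Bercovici, P. Constantin, C. Foias and O. P. Manley, J. Stat. Phys. **80**, 579 (1995).
6. C. Foias, M. S. Jolly, I. Kukavica and E. S. Titi, Discrete Contin. Dyn. Syst. **7**, 403 (2001).
7. G. Guralnik, Z. Guralnik and C. Pehlevan, arXiv:0809.0148.
8. A. Yadav, V. Shaidurov and J. Kadmon, arXiv:2606.08805.
9. M. Tabor and J. Weiss, Phys. Rev. A **24**, 2157 (1981).
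10. J. D. Fournier, G. Levine and M. Tabor, J. Phys. A **21**, 33 (1988).
11. D. Viswanath and S. Şahutoğlu, SIAM Rev. **52**, 294 (2010).
12. J. B. Keller, Commun. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).
13. L. Zalcman, Amer. Math. Monthly **82**, 813 (1975).
14. Y. Kasahara, J. Math. Kyoto Univ. **18**, 209 (1978).
15. B. Ya. Levin, *Lectures on Entire Functions* (American Mathematical Society, Providence, 1996).
16. B. Saltzman and K. A. Maasch, Clim. Dyn. **5**, 201 (1991).
17. P. Ashwin, C. D. Camp and A. S. von der Heydt, arXiv:1804.08331.
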